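\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\expm}{\exp^{\ast}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[A short proof of Broucke's theorem]{A short proof of Broucke's theorem on the abstract PNT with Malliavin-type remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $\beta\in(0,1)$, Broucke constructed Beurling primes with $N(x)=ax+O\bigl(x\exp(-c\log^{\beta}x)\bigr)$ and $\pi(x)=\Li(x)+\Omega\bigl(x\exp(-c'(\log x)^{\frac{\beta}{\beta+1}})\bigr)$. We give a self-contained proof of this result, including its exact oscillation constants, without contour integration or estimates for exponential sums over primes. A continuous system is analyzed by telescoping a convolution product. The primes are then sampled from a Poisson process and controlled by a second moment identity.
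\end{abstract}

\maketitle

\section{Introduction}

A system of generalized primes in the sense of Beurling \cite{Beurling} is a sequence $\MP$ of real numbers $1<p_1\le p_2\le\dotsb$ tending to infinity. Its generalized integers are the finite products of these primes, different factorizations being counted separately. We write $\pi(x)$ and $N(x)$ for the numbers of primes and integers up to $x$, and put
\[
\vartheta(x)=\sum_{p_j\le x}\log p_j,\qquad \psi(x)=\sum_{\nu\ge1}\vartheta(x^{1/\nu}),\qquad \Li(x)=\int_1^x\frac{1-y^{-1}}{\log y}\dif y .
\]

Malliavin \cite{Malliavin} studied the relation between the following form of the prime number theorem (PNT) and the corresponding density estimate, where $0<\alpha,\beta\le1$:
\begin{align}
\pi(x)&=\Li(x)+O\bigl(x\exp(-c\log^{\alpha}x)\bigr) &&\text{for some } c>0, \tag{P$_\alpha$}\label{P}\\
N(x)&=ax+O\bigl(x\exp(-c'\log^{\beta}x)\bigr) &&\text{for some } a,c'>0. \tag{N$_\beta$}\label{N}
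\end{align}
Let $\alpha^{\ast}(\beta)$ be the supremum of the $\alpha$ such that \eqref{N} implies \eqref{P}. Landau's method \cite{Landau} gives $\alpha^{\ast}(1)\ge1/2$, and an example of Diamond, Montgomery, and Vorhauer \cite{DMV} shows that equality holds. For general $\beta$, Hall \cite{Hall} proved $\alpha^{\ast}(\beta)\ge\beta/7.91$, and Bateman and Diamond \cite{BD} suggested that the exponent $\beta/(\beta+1)$ might be admissible. Broucke \cite{B} showed that no larger exponent is. We shall prove his theorem in the following form.

\begin{theorem}\label{main}
Let $0<\beta<1$, and set
\[
C=\beta^{-\frac{\beta}{\beta+1}}(\beta+1),\qquad E(x)=x\exp\bigl(-C(\log x)^{\frac{\beta}{\beta+1}}\bigr).
\]
There is a system of generalized primes such that, for some $a>0$,
\begin{equation}\label{mainN}
N(x)=ax+O\bigl(x\exp(-\tfrac12\log^{\beta}x)\bigr),
\end{equation}
while
\begin{equation}\label{mainpsi}
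\limsup_{x\to\infty}\frac{\psi(x)-x}{E(x)}=2,\qquad \liminf_{x\to\infty}\frac{\psi(x)-x}{E(x)}=-2 .
\end{equation}
Moreover, \eqref{mainpsi} holds with $(\pi(x)-\Li(x))\log x$ in place of $\psi(x)-x$. In particular, $\alpha^{\ast}(\beta)\le\beta/(\beta+1)$.
\end{theorem}

In \cite{B}, \eqref{mainN} is obtained with any constant below $1/2$. That proof has three substantial ingredients. The first is the analysis of a special entire function from \cite{DMV}, for which see \cite[Sections 17.5, 17.6]{DZ}. The second is a discretization theorem \cite{DMV,Zhang} that controls $\sum_{p\le x}p^{-\I t}$ uniformly in $x$ and $t$. The third is Perron inversion for a family of partly discrete, partly continuous zeta functions, which must be bounded to the left of $\Re s=1$. The discretization theorem has since been sharpened by Broucke and Vindas \cite{BV}. Broucke \cite{B25} has also extended the construction of \cite{DMV} to other zero-free regions, but for systems with $N(x)=ax+O(x^{1/2+\varepsilon})$, whose primes cannot oscillate as much as in \eqref{mainpsi}. We know of no earlier proof of the theorem other than the one in \cite{B}.

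We keep the design of the example. The idea of inserting zeros by translating and rescaling one function is due to \cite{DMV}. The curve carrying the zeros and the optimization that produces $E(x)$ are from \cite{B}. However, we need none of the three ingredients. The first is replaced by a contraction argument (Lemma \ref{renewal}), the second by a second moment computation (Lemmas \ref{poisson} and \ref{pointwise}), and the third by a telescoping sum (Lemma \ref{continuous}). The proof makes no use of results from the papers cited above.

\section{Preliminaries}

Fix $\beta\in(0,1)$. Put $w(x)=\exp(\log^{\beta}x)$ for $x\ge1$ and $w(x)=1$ for $0<x<1$. This function is non-decreasing, and
\begin{equation}\label{w}
w(xy)\le w(x)w(y)\quad(x,y>0),\qquad w(x)\ll_{\varepsilon}x^{\varepsilon}\quad(x\ge1).
\end{equation}
Implied constants never depend on the indices $k$, $K$, $n$. In almost sure statements they may depend on the sample.

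The symbol $\ast$ denotes additive convolution of measures on $[0,\infty)$, a function being identified with the measure of which it is the density. The unit is the Dirac mass $\delta$ at $0$. The exponential $\expm(\mu)=\sum_{n\ge0}\mu^{\ast n}/n!$ turns sums into convolutions, and it is continuous for the total variation norm on each interval $[0,U]$. For its customary use with Beurling numbers, see \cite[Chapter 3]{DZ}.

Let $\chi$ be the indicator function of $[0,1]$, and define
\[
m(v)=v\sum_{n\ge1}\frac{\chi^{\ast n}(v)}{n},\qquad v\ge0 .
\]
We have $0\le\chi^{\ast n}(v)\le v^{n-1}/(n-1)!$, with equality on the right if $v\le1$. So $m$ is non-negative and locally bounded, and $m(v)=\e^v-1$ on $[0,1]$. The next lemma is a quantitative case of the renewal theorem \cite[Chapter XI]{Feller}, which we prove directly.

\begin{lemma}\label{renewal}
We have $m(v)\le3/2$ for $v>1$, and $m(v)=1+O(2^{-v})$ for $v\ge0$. The function $m$ is piecewise $C^1$, its only discontinuity is a jump of $-1$ at $v=1$, and $m'(v)\ll2^{-v}$ for $v\ne1,2$.
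\end{lemma}

\begin{proof}
Multiplication by $v$ is a derivation for $\ast$, so $v\chi^{\ast n}/n=(v\chi)\ast\chi^{\ast(n-1)}$. Summing over $n$ gives $m=v\chi+\chi\ast m$. Let $v>1$. Evaluating this identity at $v$, and integrating it over $[0,v]$, we obtain respectively
\[
m(v)=\int_0^1m(v-s)\dif s,\qquad \frac12=\int_0^1(1-s)\,m(v-s)\dif s .
\]
Subtraction yields
\[
m(v)-1=\int_0^1s\,\bigl(m(v-s)-1\bigr)\dif s,\qquad\text{so}\qquad |m(v)-1|\le\frac12\sup_{[v-1,v]}|m-1| .
\]
Since $|m-1|\le1$ on $[0,1]$, the supremum $S$ of $|m-1|$ on any interval $[0,V]$ satisfies $S\le\max(1,S/2)$, and so $S\le1$. By induction, $|m(v)-1|\le2^{-n}$ for $v>n$. The remaining claims follow from $m=v\chi+\chi\ast m$: the function $\chi\ast m$ is continuous, and $m'(v)=m(v)-m(v-1)$ for $v>1$, $v\neq2$.
\end{proof}

We turn to discretization. Let $\Pi_C$ be continuous, non-decreasing, and unbounded on $[1,\infty)$, with $\Pi_C(1)=0$. The associated continuous number system has the counting functions
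\begin{equation}\label{defNC}
N_C(x)=\sum_{n\ge0}\frac1{n!}\int_{y_1\dotsm y_n\le x}\dif\Pi_C(y_1)\dotsm\dif\Pi_C(y_n),\qquad
\psi_C(x)=\int_1^x\log y\dif\Pi_C(y).
\end{equation}
Here $N_C(x)=0$ for $x<1$, and the term $n=0$ gives $\dif N_C$ a unit mass at $1$.

Let $\MP$ be a Poisson process with intensity $\dif\Pi_C$ (see \cite[Section 3.2]{LP}). This means that the number $J$ of its points in $(1,x]$ has the Poisson law with mean $\Pi_C(x)$, and that, given $J$, these points are $J$ independent samples from the measure $\dif\Pi_C/\Pi_C(x)$ on $(1,x]$. Almost surely, $\MP$ is a strictly increasing sequence of generalized primes. Let $Q(x)$ count its squarefree integers up to $x$, that is, the finite subsets of $\MP$ with product at most $x$. The following computation is of a standard kind for Poisson processes; compare \cite[Chapters 4 and 12]{LP}.

\begin{lemma}\label{poisson}
For $x,x'\ge1$ we have $\EE\,Q(x)=N_C(x)$, and
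\begin{align}
\EE\,Q(x)Q(x')&=\int_{1^-}^{\infty}N_C(x/y)\,N_C(x'/y)\dif N_C(y),\label{QQ}\\
\EE\bigl(\vartheta(x)-\psi_C(x)\bigr)^2&=\int_1^x\log^2y\dif\Pi_C(y).\label{vartheta}
\end{align}
\end{lemma}

\begin{proof}
Since $\EE\,J(J-1)\dotsm(J-n+1)=\Pi_C(x)^n$, every measurable $\Phi\ge0$ of bounded support satisfies
\begin{equation}\label{mecke}
\EE\sum_{\substack{q_1,\dots,q_n\in\MP\\ \text{distinct}}}\Phi(q_1,\dots,q_n)=\int\Phi(y_1,\dots,y_n)\dif\Pi_C(y_1)\dotsm\dif\Pi_C(y_n).
\end{equation}
The cases $n=1,2$ give \eqref{vartheta}. Taking for $\Phi$ the indicator function of $y_1\dotsm y_n\le x$, dividing by $n!$, and summing over $n$ gives $\EE\,Q(x)=N_C(x)$.

By extracting the greatest common divisor, we see that $Q(x)Q(x')$ counts the triples of pairwise disjoint subsets of $\MP$ whose products $y,z,z'$ satisfy $yz\le x$ and $yz'\le x'$. For subsets of sizes $i,j,j'$, apply \eqref{mecke} with $n=i+j+j'$ and divide by $i!\,j!\,j'!$. Summing over the sizes, we get
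\[
\EE\,Q(x)Q(x')=\iiint_{yz\le x,\ yz'\le x'}\dif N_C(z)\dif N_C(z')\dif N_C(y),
\]
which is \eqref{QQ}.
\end{proof}

Mean square bounds are made pointwise by the usual Borel--Cantelli argument.

\begin{lemma}\label{pointwise}
Let $X$ and $Y$ be random functions on $[1,\infty)$, with $X$ non-decreasing and $Y$ Lipschitz (the Lipschitz constant may be random). Suppose that $\EE\bigl(X(x)-Y(x)\bigr)^2\ll x^2w(x)^{-2c}$ for some $c>3/4$. Then almost surely $X(x)=Y(x)+O\bigl(xw(x)^{-1/2}\bigr)$.
\end{lemma}

\begin{proof}
Divide $[\e^n,\e^{n+1}]$ into $M_n=\lceil\exp(n^{\beta}/2)\rceil$ equal parts. By Chebyshev's inequality, the probability that $|X-Y|>\e^n/M_n$ at one of the $M_n+1$ division points is $O\bigl(M_n^3\exp(-2cn^{\beta})\bigr)$. This is summable, so almost surely the event occurs for only finitely many $n$. Between consecutive division points, $X$ is monotone and $Y$ varies by $O(\e^n/M_n)$. Hence $X(x)-Y(x)\ll\e^n/M_n\ll xw(x)^{-1/2}$ throughout $[\e^n,\e^{n+1}]$.
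\end{proof}

\section{The example}

For $k\ge1$ set
\[
L_k=100^{2^k},\qquad l_k=\tfrac34L_k,\qquad \gamma_k=\exp(l_k^{\beta}),\qquad \rho_k=1-\frac1{l_k}+\I\gamma_k .
\]
The ratios $L_{k+1}/L_k$ are at least $10^4$ and tend to infinity. For $u>0$ define
\[
\varphi_k(u)=\frac{\chi(u/L_k)}{L_k}\,\e^{(\rho_k-1)u},\qquad
g_k(u)=\sum_{n\ge1}\frac{\varphi_k^{\ast n}(u)}{n}=\frac{m(u/L_k)}{u}\,\e^{(\rho_k-1)u}.
\]
As $\|\varphi_k\|_{L^1}<1$, this logarithmic series converges in $L^1$, and
\begin{equation}\label{explog}
\expm(-g_k)=\delta-\varphi_k .
\end{equation}
Our continuous system is given by
\[
f(u)=\frac{1-\e^{-u}}{u}-2\Re\sum_{k\ge1}g_k(u),\qquad \Pi_C(x)=\int_1^xf(\log y)\dif y .
\]
For comparison only, we mention that its zeta function is
\[
\frac{s}{s-1}\prod_{k\ge1}G\bigl(L_k(s-\rho_k)\bigr)G\bigl(L_k(s-\overline{\rho}_k)\bigr),\qquad G(z)=1-\int_0^1\e^{-zv}\dif v .
\]
This is the product of \cite{B}, with sparser zeros, a slightly different scaling, and the interval $[0,1]$ in place of $[1,2]$.

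\begin{lemma}\label{positive}
The series $\sum_kg_k$ converges uniformly, and $0\le f(u)\le2(1-\e^{-u})/u$. The function $\Pi_C$ is unbounded.
\end{lemma}

\begin{proof}
We have $2u|g_k(u)|=F(u/L_k)$, where $F(v)=2m(v)\e^{-4v/3}$. On $[0,1]$ the function $F(v)=2(1-\e^{-v})\e^{-v/3}$ increases to $F(1)<0.91$, and for $v>1$ we have $F(v)\le3\e^{-4v/3}$. Thus
\[
F(v)\le\min(0.91,\ 2v,\ 2/v).
\]
In particular $|g_k|\le1/L_k$. This gives the uniform convergence, and also $2\sum_k|g_k(u)|<1/5<(1-\e^{-u})/u$ for $u\le4$.

Let $u>4$. At most one of the numbers $u/L_k$ lies in $(10^{-2},10^2)$. The others contribute at most $2\cdot0.02\cdot(1+10^{-4}+10^{-8}+\dotsb)<0.05$ to $\sum_kF(u/L_k)$. So $2u\sum_k|g_k(u)|<0.96$, whereas $1-\e^{-u}>0.98$. This proves the bounds on $f$, and shows that $f(u)>0.02/u$ for $u>4$.
\end{proof}

From now on $\MP$ is the Poisson process with intensity $\dif\Pi_C$. In Section \ref{secN} we show that \eqref{mainN} holds, with $a>0$, with positive probability. In Section \ref{secpsi} we show that the assertions about $\psi$ and $\pi$ hold almost surely. Any sample having both properties proves Theorem \ref{main}.

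\section{Asymptotics of $N$}\label{secN}

Put $\kappa=(3/4)^{\beta}$, so that $\gamma_k=\exp(\kappa L_k^{\beta})$, and fix $c$ with $3/4<c<\kappa$. Write $H(x)=N_C(x)/x$. We treat the continuous system first. The point is that the factor \eqref{explog} is supported in $[0,L_k]$, where its density oscillates with frequency $\gamma_k$.

\begin{lemma}\label{continuous}
There is an $a_C>0$ such that $H(x)=a_C+O\bigl(w(x)^{-c}\bigr)$ for all $x>0$.
\end{lemma}

\begin{proof}
The range $x<1$ is trivial, so let $x=\e^u$ with $u\ge0$. Define $h_0=\delta$ and
\[
h_k=h_{k-1}\ast(\delta-\varphi_k)\ast(\delta-\overline{\varphi}_k)=h_{k-1}+h_{k-1}\ast\eta_k,\qquad
\eta_k=\varphi_k\ast\overline{\varphi}_k-\varphi_k-\overline{\varphi}_k .
\]
By \eqref{explog} and Lemma \ref{positive}, these measures converge to $h=\expm(-2\Re\sum_kg_k)$ in total variation on bounded intervals. Also $\expm\bigl((1-\e^{-t})/t\bigr)=\delta+\dif t$, since both sides have Laplace transform $1+1/z$. Therefore \eqref{defNC} reads $\e^{-t}\dif N_C(\e^t)=\expm(f)=(\delta+\dif t)\ast h$, and
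\begin{equation}\label{Hh}
H(\e^u)=\e^{-u}\int_{[0,u]}\Bigl(\e^s+\int_s^u\e^t\dif t\Bigr)\dif h(s)=h([0,u])=\lim_{K\to\infty}h_K([0,u]).
\end{equation}

The integral of $\e^{(-1/l_k\pm\I\gamma_k)t}$ over any subinterval of $[0,\infty)$ has modulus at most $2/\gamma_k$. In particular $\sum_k|\int\varphi_k|<\infty$. Since also $|\int\varphi_k|<1$, the total masses $h_K([0,\infty))=\prod_{k\le K}|1-\int\varphi_k|^2$ tend to a limit $a_C>0$. By \eqref{Hh}, it remains to show that $h_K((u,\infty))\ll\exp(-cu^{\beta})$ uniformly in $K$.

The function $\varphi_k\ast\overline{\varphi}_k$ is supported in $[0,2L_k]$, where direct integration gives
\[
(\varphi_k\ast\overline{\varphi}_k)(t)=\frac{\e^{-t/l_k}\sin\bigl(\gamma_k\min(t,2L_k-t)\bigr)}{L_k^2\,\gamma_k}.
\]
Hence $\eta_k((t,\infty))$ is $O(\gamma_k^{-1})$ for $t\le L_k$, is $O(\gamma_k^{-2})$ for $L_k<t\le2L_k$, and vanishes for $t>2L_k$. In all three cases,
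\[
\eta_k((t,\infty))\ll\exp\bigl(-\kappa\max(t,L_k)^{\beta}\bigr).
\]
The measure $h_{k-1}$ has total variation at most $4^{k}$ and is supported in $[0,s_k]$, where $s_k=2\sum_{j<k}L_j=o(L_k)$. For $0\le s\le s_k$, subadditivity of $t^{\beta}$ gives
\[
\kappa\max(u-s,L_k)^{\beta}\ge\kappa\max(u,L_k)^{\beta}-\kappa s_k^{\beta}\ge cu^{\beta}+(\kappa-c)L_k^{\beta}-\kappa s_k^{\beta}.
\]
Telescoping, we conclude that
\[
h_K((u,\infty))=\sum_{k\le K}\int\eta_k((u-s,\infty))\dif h_{k-1}(s)
\ll\e^{-cu^{\beta}}\sum_{k\ge1}4^k\exp\bigl(\kappa s_k^{\beta}-(\kappa-c)L_k^{\beta}\bigr),
\]
and the last series converges.
\end{proof}

We now pass to the squarefree integers of $\MP$. Let $x'\ge x\ge1$. Expanding the square and applying \eqref{QQ} to each term, we find
\[
\EE\Bigl(\frac{Q(x)}{x}-\frac{Q(x')}{x'}\Bigr)^2=\int_{1^-}^{\infty}\bigl(H(x/y)-H(x'/y)\bigr)^2\,\frac{\dif N_C(y)}{y^2}.
\]
By Lemma \ref{continuous} and \eqref{w},
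\[
H(x/y)-H(x'/y)\ll w(x/y)^{-c}\le w(x)^{-c}w(y)^{c}.
\]
Furthermore, $\int w(y)^{2c}y^{-2}\dif N_C(y)<\infty$ because $N_C(y)\ll y$. The expectation above is therefore $O(w(x)^{-2c})$. It follows that $Q(x)/x$ converges in $L^2$ to a random variable $A$, with
\[
\EE\,A=a_C>0,\qquad \EE\bigl(Q(x)-Ax\bigr)^2\ll x^2w(x)^{-2c}.
\]
By Lemma \ref{pointwise}, almost surely $Q(x)=Ax+O\bigl(xw(x)^{-1/2}\bigr)$. This estimate extends trivially to $0<x<1$.

Finally, each generalized integer is uniquely the product of a square $d^2$ and a squarefree integer. Since $f\le2$, the sum $\sum_{p}p^{-3/2}$ has finite expectation, and so almost surely $\sum_dd^{-3/2}=\prod_p(1-p^{-3/2})^{-1}<\infty$. Using \eqref{w} again, we obtain
\[
N(x)=\sum_dQ(x/d^2)=Ax\sum_d\frac1{d^2}+O\Bigl(\frac{x}{w(x)^{1/2}}\sum_d\frac{w(d^2)^{1/2}}{d^2}\Bigr)=ax+O\Bigl(\frac{x}{w(x)^{1/2}}\Bigr),
\]
where $a=A\sum_dd^{-2}$. This is \eqref{mainN}. As $\EE\,A>0$, we have $a>0$ with positive probability.

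\section{Asymptotics of $\psi$}\label{secpsi}

We first prove \eqref{mainpsi} for $\psi_C$. By the definition of $f$,
\[
\psi_C(\e^u)=\e^u-1-u-2\Re\sum_{k\ge1}I_k(u),\qquad I_k(u)=\int_0^um(t/L_k)\,\e^{\rho_kt}\dif t .
\]
Integration by parts and Lemma \ref{renewal} give
\begin{align*}
\rho_kI_k(u)&=m(u/L_k)\,\e^{\rho_ku}+\mathbf{1}_{u>L_k}\,\e^{\rho_kL_k}-\frac1{L_k}\int_0^um'(t/L_k)\,\e^{\rho_kt}\dif t\\
&=\e^{\rho_ku}\bigl(1+O(2^{-u/L_k})\bigr).
\end{align*}
In the last step we used that $2^{-t/L_k}|\e^{\rho_kt}|=\e^{b_kt}$ with $b_k\ge1/2$. Since $1/\rho_k=1/(\I\gamma_k)+O(\gamma_k^{-2})$, it follows that, as $u\to\infty$,
\begin{equation}\label{explicit}
\frac{\psi_C(\e^u)-\e^u}{E(\e^u)}=-2\sum_{k\ge1}W_k(u)\Bigl(\sin(\gamma_ku)+O\bigl(2^{-u/L_k}+\gamma_k^{-1}\bigr)\Bigr)+o(1),
\end{equation}
where
\[
W_k(u)=\exp\bigl(Cu^{\frac{\beta}{\beta+1}}-u/l_k-l_k^{\beta}\bigr).
\]
The minimum of $u/l+l^{\beta}$ over $l>0$ is $Cu^{\frac{\beta}{\beta+1}}$, attained when $u=\beta l^{\beta+1}$. Thus $W_k(u)\le1$, with equality at $u_k=\beta l_k^{\beta+1}$.

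At most one term of \eqref{explicit} matters. To see this, put $\lambda=u^{1/(\beta+1)}$ and $B=(4C)^{1/\beta}\ge4C$. If $l_k\notin[\lambda/B,B\lambda]$, then $u/l_k+l_k^{\beta}$ exceeds both $4C\lambda^{\beta}$ and $l_k^{\beta}$, and hence also their average. So $W_k(u)\le\exp(-C\lambda^{\beta})\gamma_k^{-1/2}$, and the sum of these $W_k(u)$ is $o(1)$. Because $l_{k+1}/l_k\to\infty$, for large $u$ at most one index $k$ remains. For this index $l_k\asymp\lambda$, so $u/L_k$ and $\gamma_k$ tend to infinity with $u$. Hence
\begin{equation}\label{oneterm}
\frac{\psi_C(\e^u)-\e^u}{E(\e^u)}=-2W_k(u)\sin(\gamma_ku)+o(1),
\end{equation}
the first term being absent if no index remains. The upper and lower limits therefore lie in $[-2,2]$.

Conversely, for each $k$ and either choice of sign, take $u\in[u_k,u_k+2\pi/\gamma_k]$ with $\sin(\gamma_ku)=\mp1$. Then $W_k(u)\ge\exp(-(u-u_k)/l_k)\to1$ as $k\to\infty$. In particular, for large $k$ this is the index that remains, and \eqref{oneterm} tends to $\pm2$. This proves \eqref{mainpsi} for $\psi_C$.

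We now return to $\MP$. By Lemma \ref{positive}, $\psi_C$ is Lipschitz with constant $2$, and the variance \eqref{vartheta} is at most $2x\log x$. Lemma \ref{pointwise} then shows that almost surely
\[
\vartheta(x)=\psi_C(x)+O\bigl(xw(x)^{-1/2}\bigr)=\psi_C(x)+o(E(x)),
\]
since $\beta>\beta/(\beta+1)$. In particular $\vartheta(x)\ll x$, so $\psi(x)=\vartheta(x)+O(\sqrt{x}\log x)$, and \eqref{mainpsi} follows. Lastly, partial summation gives
\[
\pi(x)-\Li(x)=\frac{\vartheta(x)-x}{\log x}+\int_2^x\frac{\vartheta(y)-y}{y\log^2y}\dif y+O(\log\log x)
=\frac{\vartheta(x)-x}{\log x}+O\Bigl(\frac{E(x)}{\log^2x}\Bigr),
\]
because $E(y)/(\sqrt{y}\log^2y)$ is eventually increasing. This completes the proof of Theorem \ref{main}. \qed

\end{document}
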